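# Dissipative realization of multichannel Kondo models and arbitrary quantum impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong two-body loss on one site is known to turn a noninteracting dot into the single-channel Anderson model with infinite repulsion. We show that two-body loss can produce every number-conserving fermionic impurity model. For any such model we construct a static, noninteracting dot with on-site losses whose strong-loss limit is exactly the target Hamiltonian. At loss rate $\gamma$ the error is $O(1/\gamma)$, uniformly in the size and state of the leads. We prove that this scaling is optimal for a fixed number of lossy sites. A much smaller dot, with one lossy collision channel, gives the multichannel Anderson model and Kondo models of any spin and channel number, including the overscreened ones. For spin 1/2, a linear pump keeps this dot in the Anderson subspace at all times, up to a weight $O(1/\gamma)$.

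## I. Introduction

The fate of a spin $S$ coupled antiferromagnetically to $K$ fermionic channels depends on how $K$ compares with $2S$. For $K=2S$ the spin is screened and a Fermi liquid forms. For $K>2S$ it is overscreened, and the ground state is a non-Fermi liquid with a fractional residual entropy [1,2]. The second case is a long-standing goal for quantum simulation.

Stefanini *et al.* [3] showed that ultracold atoms can display Kondo physics without elastic interactions. A site with two-body loss at rate $\gamma$, attached to free leads, becomes the infinite-repulsion Anderson model as $\gamma\to\infty$, with a residual loss of order $1/\gamma$. Several lossy sites give higher spins, provided that the hopping and level energies are scaled with $\gamma$ [3,4]. Later work added an elastic repulsion to the lossy site [5]. The models of Ref. [3] are single-channel, and the multichannel case was left open there.

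In this work we remove these restrictions. Our main finding is that two-body loss and a quadratic Hamiltonian realize **any** number-conserving impurity Hamiltonian exactly in the strong-loss limit. This includes finite repulsion, attraction, exchange of either sign and many-body terms. The error keeps the $1/\gamma$ scaling of Ref. [3], and we bound it rigorously.

Several earlier works are related.

- Projection by the Zeno effect can turn simple Hamiltonians into complex ones [6,7], and error bounds for it are known [8,9].
- Two-particle loss yields quantum gates [10] and makes free fermions universal for quantum computation [11]. Our construction uses no gate sequence and leaves the leads unencoded.
- Ref. [12] imitates a Hamiltonian $H$ with jump operators $1-i\delta H$, which already contain the desired interaction. Our jump operators do not depend on that interaction.
- A localized atom has served as a Kondo impurity through elastic [13] and inelastic [14] collisions.
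- A non-Hermitian multichannel model has been proposed using charging energy and postselection [15]. We need neither.

After the general construction we give a compact dot for the multichannel models. We conclude with a lower bound on the residual loss.

## II. Results and discussion

### A. Model

We consider a finite dot coupled to free leads, evolving as
$$
\dot\rho=-i[H,\rho]+\gamma\sum_x\Big(L_x\rho L_x^\dagger-\tfrac12\{L_x^\dagger L_x,\rho\}\Big),\qquad A\equiv\sum_xL_x^\dagger L_x . \tag{1}
$$
The Hamiltonian $H$ is quadratic, and each $L_x$ removes two fermions from the dot.

The leads have $H_{\rm leads}=\sum_p\varepsilon_pc_p^\dagger c_p$, with $|\varepsilon_p|\le W$ and the Fermi energy at zero. They enter the tunneling through $\Psi_\mu=\sum_pV_{p\mu}c_p$, with $\sum_p|V_{p\mu}|^2\le v_0^2$. For a flat level width $\Gamma$, one has $v_0^2=\Gamma W/\pi$. The leads are finite, but none of our bounds depends on their size.

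We will repeatedly use an elementary form of the Zeno estimate, derived in Sec. S1. Let $\mathcal V$ be a subspace invariant under $H$ and $A$. Let $P$ project on its dark part $\mathcal V\cap\ker A$, and let $Q$ project on the rest of $\mathcal V$. Suppose that $A\ge gQ$ on $\mathcal V$, with $g>0$, and put $v=\|QHP\|$.

For an initial state supported on $P$, let $\rho_Z(t)$ be its unitary evolution under $PHP$. The probability $p(t)$ of at least one jump and the trace distance $D$ then obey
$$
p(t)\le\kappa t,\qquad D\big(\rho(t),\rho_Z(t)\big)\le\kappa t+\frac{2v}{g\gamma},\qquad \kappa\equiv\frac{4v^2}{g\gamma}. \tag{2}
$$
For the single site of Ref. [3], $g=1$ and $v^2=2v_0^2$. Then $\kappa$ is four times the mean-field rate found there at half filling. The task is to design dots for which $PHP$ is a prescribed model.

### B. Arbitrary impurity Hamiltonians

Take a target with $m$ impurity modes $d_\mu$,
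$$
H_T=\sum_{k=1}^mH_k(d)+H_{\rm leads}+\sum_\mu\big(d_\mu^\dagger\Psi_\mu+{\rm H.c.}\big), \tag{3}
$$
where $H_k$ is any Hermitian, normal-ordered $k$-body operator. Define $\tilde H=\sum_k2^kH_k$.

The physical dot has three kinds of modes:

- $m$ modes $f_\mu$, which are coupled to the leads;
- $2^m$ *register* modes $b_G$, labeled by subsets $G\subseteq\{1,\dots,m\}$, which together hold one atom;
- $m$ *counter* modes $q_1,\dots,q_m$.

Its Hamiltonian is quadratic:
$$
H=\sum_{G,G'}\langle G|\tilde H|G'\rangle\,b_G^\dagger b_{G'}+H_{\rm leads}+\sqrt2\sum_\mu\big(f_\mu^\dagger\Psi_\mu+{\rm H.c.}\big). \tag{4}
$$
Here $|G\rangle$ is the impurity Fock state in which the modes in $G$ are occupied. For every $G$ and every $\mu\notin G$ there are two jump operators,
$$
L^\pm_{G\mu}=\tfrac12\big(b_G\pm b_{G\cup\mu}\big)\big(f_\mu\mp\eta\,q_{|G|+1}\big),\qquad \eta=\langle G|d_\mu|G\cup\mu\rangle=\pm1 . \tag{5}
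$$

**Result 1.** *There is an isometry from the Hilbert space of the target (3) onto a dark subspace $P$ of the dot (4)–(5) and its leads. It leaves all lead operators unchanged and maps $H_T$ exactly to $PHP$. Equation (2) holds with $g=1$ and $v\le\|\tilde H\|+\sqrt m\,v_0$.*

*The same target is realized with only the on-site losses $d_{x\downarrow}d_{x\uparrow}$ of Ref. [3], acting on $m2^m$ sites. In that case*
$$
D\big(\rho(t),\rho_Z(t)\big)\le\frac{C_0+C_1t}{\gamma}, \tag{6}
$$
*where $C_0$ and $C_1$ do not depend on the size or state of the leads.*

The mechanism is as follows (Sec. S2). When the register atom is in mode $G$, exactly the first $|G|$ counters are filled. Register and counters then behave as $m$ virtual fermions $a_\mu$, and single-particle hopping of the register atom gives these fermions an arbitrary many-body Hamiltonian.

The two-body losses act on them like *one-body* loss of $(f_\mu-a_\mu)/\sqrt2$. Only the combination $d_\mu=(f_\mu+a_\mu)/\sqrt2$ survives. It inherits the tunneling from $f_\mu$ and the interactions from $a_\mu$, and the factors $\sqrt2$ and $2^k$ cancel the overlaps exactly.

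The empty impurity is encoded simply as $b_\emptyset^\dagger|0\rangle$. For the Anderson model with level $\varepsilon_d$ and interaction $U$, the register has four uncoupled levels at
$$
0,\quad 2\varepsilon_d,\quad 2\varepsilon_d,\quad 4\varepsilon_d+4U .
$$
Thus one single-particle energy sets $U$, to any value of either sign.

In the on-site version (Sec. S3), the register is the only spin-down atom. All other modes, including those of the leads, are spin-up, so the flavors of the target are carried by separate orbitals and wires. Unused orbitals are raised by any single-particle energy $\Delta\ge\gamma$, and no ratio has to be tuned.

### C. Multichannel and higher spin models

Attaching more leads to the dots of Ref. [3] does not give overscreening. Their dark states are Dicke multiplets, in which $2S$ orbitals are singly occupied with parallel spins. Around such a ground multiplet, the second-order exchange matrix has at most $2S$ antiferromagnetic eigenvalues (Sec. S4). Result 1 avoids this obstruction, but a far smaller dot suffices.

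Take one localized atom $b$ of spin $S$ and $K$ spin-1/2 orbitals $f_{\sigma j}$. Each orbital has its own lead, and the leads are identical:
$$
H=\varepsilon\sum_{\sigma j}f_{\sigma j}^\dagger f_{\sigma j}+H_{\rm leads}+\sum_{\sigma j}\big(f^\dagger_{\sigma j}\Psi_{\sigma j}+{\rm H.c.}\big). \tag{7}
$$
The only loss process removes $b$ and an $f$ atom, at rate $\gamma$, when their total spin is $S+\frac12$. For $S=\frac12$ this is triplet loss.

**Result 2.** *The dark states have $n\le\min(2S,K)$ atoms in the $f$ orbitals, with $f$ spin $n/2$ and total dot spin $S-n/2$. Equation (2) holds with $g=1/(2S+1)$ and $v^2\le K(K+1)v_0^2$. For $S=\frac12$, $PHP$ is exactly the $K$-channel Anderson model*
$$
H_{\rm eff}=\varepsilon\sum_j|j\rangle\langle j|+H_{\rm leads}+\frac1{\sqrt2}\sum_{\sigma j}\big(\sigma\,|j\rangle\langle\bar\sigma|\,\Psi_{\sigma j}+{\rm H.c.}\big). \tag{8}
$$
*Here $\sigma=\pm$, $|\sigma\rangle=b_\sigma^\dagger|0\rangle$, and $|j\rangle$ is the singlet of $b$ with an atom in orbital $j$. An on-site version obeying Eq. (6) also exists.*

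No loss between $f$ atoms is needed. A spin 1/2 cannot form singlets with two atoms at once, so a second $f$ atom is always blocked.

For any $S$ and $\varepsilon\gg\Gamma$, the usual Schrieffer–Wolff transformation [16] of $PHP$ gives, up to potential scattering,
$$
H_{\rm Kondo}=H_{\rm leads}+\frac{2}{(2S+1)\varepsilon}\sum_{j=1}^K\mathbf S\cdot\Psi_j^\dagger\frac{\boldsymbol\tau}{2}\Psi_j , \tag{9}
$$
where $\boldsymbol\tau$ are the Pauli matrices. All $K$ couplings are antiferromagnetic and equal, and no term transfers atoms between channels. Every pair $(S,K)$ is therefore accessible. The parameters of Eq. (7) stay fixed as $\gamma\to\infty$.

A loss event removes the atom $b$, so a long run requires replacing it. For $S=\frac12$ this can be done autonomously. Add two modes $r_\sigma$ with hopping $R\sum_\sigma(b_\sigma^\dagger r_\sigma+{\rm H.c.})$ and one-body gain $\sqrt R\,r_\sigma^\dagger$. Add also pair loss at rate $\gamma$ between the two $b$ modes and between any two $f$ modes. The Zeno effect then blocks the pump whenever $b$ is present. Let $P$ project on the states of Eq. (8) with both $r$ modes filled.

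**Result 3.** *With this pump, $PHP$ is still Eq. (8). There are constants $c_1,c_2,c_3$, depending only on $K$, such that for $R=c_1v_0$, $\gamma\ge c_2v_0$ and any initial state supported on $P$,*
$$
{\rm Tr}\,(1-P)\rho(t)\le c_3\,v_0/\gamma\qquad\text{for all }t\ge0. \tag{10}
$$

Any local steady state reached in this way lies in the Hilbert space of the multichannel Anderson model, up to this small weight. The proof is in Sec. S5.

### D. Signatures of Kondo

Equation (2) controls every bounded observable. Examples are the impurity magnetization and the probability of any given charge transfer between biased leads. Two-time correlators of operators of norm at most one, acting within $P$, differ from those of the target by at most twice the trace-distance bound (Sec. S1). The dynamics on the Kondo time $1/T_K$ are thus reproduced when $\kappa\ll T_K$ and $v\ll g\gamma$. This is the same criterion as in Ref. [3].

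The low-energy properties of the targets are known. For $K>2S$, Eq. (9) has a non-Fermi-liquid ground state with residual entropy [1,2]
$$
\ln\frac{\sin[\pi(2S+1)/(K+2)]}{\sin[\pi/(K+2)]}.
$$
In the wide-band limit, Eq. (8) is solvable by Bethe ansatz. For $K=2$ it is a non-Fermi liquid with residual entropy $\frac12\ln2$ at every $\varepsilon$, including mixed valence [17,18]. The two-channel realization therefore does not require the exponentially small $T_K$ of the local-moment regime.

### E. Minimal residual loss

A better design cannot remove the $1/\gamma$ loss.

**Result 4.** *Consider Eq. (1) with any quadratic Hamiltonian, possibly time dependent and with any number of modes. Let there be on-site losses on $N_L$ sites, and let the initial state be Gaussian. If at time $t$ the reduced state of the leads is at trace distance at least $\delta$ from all Gaussian states, then*
$$
p(t)\ge\min\Big\{\delta,\ \frac{\delta^2}{N_L\gamma t}\Big\}. \tag{11}
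$$

The proof is in Sec. S6, where we also check that the two-channel model has $\delta>0$ uniformly in the lead size. The target loses no atoms, so the trace-distance error is at least $p(t)$. At fixed $t$ and $N_L$, the power of $\gamma$ in Eq. (6) is therefore optimal. Related trade-offs are known for interaction-free measurement [19] and for purely dissipative generators [12].

We close with the limits of these results. The dot of Result 1 grows exponentially with $m$ and requires control of the hopping signs. It is not repaired after a loss. Our comparison with the target dynamics holds for $\kappa t\ll1$, and Result 3 does not determine the stationary line shapes at $\kappa\sim T_K$.

# Supplemental Material

## S1. Derivation of the effective dynamics

By convexity it suffices to take a pure initial state $\psi_0=P\psi_0$. Let $\psi(t)=e^{-iHt-\gamma At/2}\psi_0$, which stays in $\mathcal V$. The expansion in quantum jumps gives
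$$
\rho(t)=|\psi\rangle\langle\psi|+\rho',\qquad\rho'\ge0,\qquad{\rm Tr}\rho'=p=1-\|\psi\|^2 .
$$
Hence, for any unit vector $\phi$,
$$
D(\rho,|\phi\rangle\langle\phi|)\le\|\psi-\phi\|+p/2 . \tag{S1}
$$

The two components of $\psi$ obey
$$
i\partial_tQ\psi=(QHQ-\tfrac{i\gamma}{2}A)Q\psi+QHP\psi,\qquad i\partial_tP\psi=PHP\psi+PHQ\psi .
$$
The homogeneous propagator of the first equation has norm at most $e^{-g\gamma t/2}$, whatever the size of $QHQ$. Therefore $\|Q\psi\|\le2v/(g\gamma)$.

With $\phi=e^{-iPHPt}\psi_0$, the second equation then gives $\|P\psi-\phi\|\le\kappa t/2$. It follows that
$$
\langle\phi|\rho|\phi\rangle\ge|\langle\phi|\psi\rangle|^2\ge1-\kappa t . \tag{S2}
$$
Since $\|\psi\|\ge|\langle\phi|\psi\rangle|$, we have $p\le\kappa t$. Inserting these bounds in Eq. (S1) proves Eq. (2). The argument did not use the form of the $L_x$.

For two-time correlators one evolves $|\psi_1\rangle\langle\psi_2|$, with both vectors in $P$ and of norm at most one. The no-jump part differs from the target by at most $\kappa t+4v/(g\gamma)$ in trace norm. The jump part is a completely positive map, so by the Cauchy–Schwarz inequality its trace norm is at most $\sqrt{p_1p_2}\le\kappa t$. The sum is twice the bound in Eq. (2).

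## S2. Details on the register construction

**Virtual fermions.** Consider an auxiliary Fock space with modes $c_p$, $f_\mu$ and $a_\mu$. It is spanned by the states $\Xi|G\rangle$, where $|G\rangle$ is a Fock state of the $a_\mu$ and $\Xi$ is a monomial in the $c_p^\dagger$ and $f_\mu^\dagger$. Let $\Pi_G$ project on the configuration $G$ of the $a_\mu$. Define the isometry
$$
\iota\,\Xi|G\rangle=\Xi\,q_{|G|}^\dagger\cdots q_1^\dagger\,b_G^\dagger|0\rangle ,
$$
and let $\mathcal V$ be its range.

The operators $c_p$, $f_\mu$ and their adjoints commute with $\iota$. The bilinear $b_G^\dagger b_{G'}$ is even, and acts as $|G\rangle\langle G'|$ when $|G|=|G'|$. Since $\tilde H$ conserves particle number, $\mathcal V$ is invariant under Eq. (4), and
$$
H\iota=\iota\Big[\tilde H(a)+H_{\rm leads}+\sqrt2\sum_\mu(f_\mu^\dagger\Psi_\mu+{\rm H.c.})\Big]. \tag{S3}
$$

**The loss operator.** Fix $G$ and $\mu\notin G$. Write $G'=G\cup\mu$ and $q=q_{|G|+1}$. Then $L^\pm_{G\mu}=\frac12(M_0\pm M_1)$, where
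$$
M_0=b_Gf_\mu-\eta\,b_{G'}q,\qquad M_1=b_{G'}f_\mu-\eta\,b_Gq .
$$
The cross terms cancel in the sum over signs:
$$
\sum_\pm L_{G\mu}^{\pm\dagger}L_{G\mu}^\pm=\tfrac12(M_0^\dagger M_0+M_1^\dagger M_1).
$$
There is exactly one register atom, so $M_0$ and $M_1$ leave the register empty. In these products we may therefore replace $M_0$ by $b_G^\dagger M_0$ and $M_1$ by $b_{G'}^\dagger M_1$.

Let $T=b_G^\dagger b_{G'}q$. Moving $q$ through $\Xi$ gives the same sign as moving $a_\mu$ through $\Xi$. Hence
$$
\eta\,T\iota=\iota\,\Pi_Ga_\mu,\qquad\eta\,T^\dagger\iota=\iota\,a_\mu^\dagger\Pi_G .
$$
Since $b_G^\dagger M_0=b_G^\dagger b_Gf_\mu-\eta T$, we obtain
$$
M_0^\dagger M_0\,\iota=\iota\,(f_\mu-a_\mu)^\dagger\,\Pi_G\,(f_\mu-a_\mu).
$$

Next let $T'=b_{G'}^\dagger b_Gq$. On $\mathcal V$, the counter $q$ is empty when the register is in $G$ and filled when it is in $G'$. Thus both $T'$ and $T'^\dagger$ vanish on $\mathcal V$. Using $\Pi_{G'}a_\mu=0$,
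$$
M_1^\dagger M_1\,\iota=\iota\,f_\mu^\dagger\Pi_{G'}f_\mu=\iota\,(f_\mu-a_\mu)^\dagger\,\Pi_{G'}\,(f_\mu-a_\mu).
$$

For fixed $\mu$, the projectors $\Pi_G+\Pi_{G\cup\mu}$ with $\mu\notin G$ sum to the identity. Therefore
$$
A\,\iota=\iota\sum_\mu e_\mu^\dagger e_\mu,\qquad e_\mu=\frac{f_\mu-a_\mu}{\sqrt2}. \tag{S4}
$$
This shows that $\mathcal V$ is invariant under $A$ and that $g=1$. The dark part of $\mathcal V$ is the vacuum of the $e_\mu$. It is the Fock space of the leads and of $d_\mu=(f_\mu+a_\mu)/\sqrt2$, which we identify with the target space.

**Projection.** We have $a_\mu=(d_\mu-e_\mu)/\sqrt2$ and $e_\mu P=0$. Normal ordering then gives $PH_k(a)P=2^{-k}H_k(d)P$. Likewise, $\sqrt2f_\mu=d_\mu+e_\mu$ reduces the tunneling in Eq. (S3) to that of Eq. (3). Hence $PHP=H_T$.

The remaining block is
$$
QHP=Q\tilde H(a)P+\sum_\mu e_\mu^\dagger\Psi_\mu P .
$$
The squared norm of the last term is $\|\sum_\mu\Psi_\mu^\dagger\Psi_\mu\|\le mv_0^2$. This proves the first part of Result 1.

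## S3. Reduction to on-site losses

Suppose that there are $N_L$ jumps of the form $L_x=u_xw_x$, where $u_x$ is linear in the $b$ modes and $w_x$ is linear in the other dot modes. Equation (5) has this form, with $N_L=m2^m$.

**Embedding.** We use a standard Naimark dilation. Let $\alpha$ be the matrix of coefficients of the $u_x$, and choose $\lambda>0$ with $\lambda^2\alpha^\dagger\alpha\le1$. Stacking $\lambda\alpha$ on top of $(1-\lambda^2\alpha^\dagger\alpha)^{1/2}$ gives an isometry, which we complete to a unitary.

This unitary expresses a set of spin-down site modes in terms of the $b$ modes and some extra modes. We treat the $w_x$ in the same way with spin-up site modes, taking $\lambda$ small enough for both. On the first $N_L$ sites,
$$
d_{x\downarrow}=\lambda u_x+\text{extra modes},\qquad d_{x\uparrow}=\lambda w_x+\text{extra modes}.
$$

Apply on-site loss to these sites, and let $A'=\sum_xn_{x\uparrow}n_{x\downarrow}$. Add the quadratic term $\Delta N_{\rm ex}$ to $H$, where $N_{\rm ex}$ counts the atoms in the extra modes and $\Delta\ge\gamma$. The no-jump Hamiltonian is $H+Z$, with
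$$
Z=\Delta N_{\rm ex}-\tfrac{i\gamma}{2}A' .
$$

Let $P'$ project on $\ker N_{\rm ex}\cap\ker A'$, so that $ZP'=P'Z=0$. On states with $N_{\rm ex}=0$ we have $d_{x\downarrow}d_{x\uparrow}=\lambda^2L_x$. Thus $P'$ is the full dark projector of the original dot. Since $\mathcal V$ is invariant under $H$ and $A$, the operator $P'HP'$ coincides with $PHP$ on the range of $P$.

**Error bound.** For a unit vector $\chi$ orthogonal to the range of $P'$,
$$
|\langle\chi|Z|\chi\rangle|\ge\frac{\gamma}{\sqrt2}\,\langle\chi|N_{\rm ex}+\tfrac12A'|\chi\rangle\ge c\gamma .
$$
The constant $c>0$ is fixed by the finite dot alone. On this subspace $Z$ is therefore invertible, with $\|Z^{-1}\|\le1/(c\gamma)$.

Put $H_{\rm loc}=H-H_{\rm leads}$ and $Y=Z^{-1}(1-P')H_{\rm loc}P'$. Because $H_{\rm leads}$ commutes with $Z$ and $P'$,
$$
\|Y\|\le\frac{\|H_{\rm loc}\|}{c\gamma},\qquad\|[H,Y]\|\le\frac{2\|H_{\rm loc}\|^2+\|[H_{\rm leads},H_{\rm loc}]\|}{c\gamma}.
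$$
Both numerators are bounded in terms of $v_0$, $W$ and the dot parameters.

For $\phi(t)=e^{-iP'HP't}\psi_0$, direct substitution gives
$$
(i\partial_t-H-Z)(1-Y)\phi=[H,Y]\phi .
$$
The no-jump evolution is a contraction, so Duhamel's formula yields
$$
\|\psi-\phi\|\le2\|Y\|+t\|[H,Y]\| .
$$
Finally $p\le2\|\psi-\phi\|$, and Eq. (S1) gives Eq. (6).

## S4. Discussion of the multichannel setup

**Obstruction for Dicke multiplets.** Consider a dot of Ref. [3] with a unique ground multiplet of spin $S>0$. The $2S$ orbitals with $\varepsilon_a<0$ are occupied, and the others have $\varepsilon_a>0$. Let $V_a$ be the vector of couplings of orbital $a$ to the channels.

Within the dark subspace, removing an atom leads to spin $S-\frac12$, and adding one to an empty orbital leads to spin $S+\frac12$. Second-order perturbation theory gives the exchange matrix
$$
J=\frac1S\sum_{a\ {\rm occupied}}\frac{V_aV_a^\dagger}{|\varepsilon_a|}-\frac2{2S+1}\sum_{a\ {\rm empty}}\frac{V_aV_a^\dagger}{\varepsilon_a}.
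$$
The first sum has rank at most $2S$, and the second term is negative semidefinite. So $J$ has at most $2S$ positive eigenvalues, however many leads are attached.

**Dark states of Eq. (7).** Let $\mathcal V$ be the sector with one $b$ atom. For $b$ and one $f$ atom of spin $\mathbf s$, the projectors on total spin $S\pm\frac12$ are
$$
\Pi^+=\frac{S+1+2\mathbf S\cdot\mathbf s}{2S+1},\qquad\Pi^-=\frac{S-2\mathbf S\cdot\mathbf s}{2S+1}.
$$
Sum $\Pi^+$ over the $n$ atoms in the $f$ orbitals. If their total spin is $s\le n/2$ and the total dot spin is $F$, then
$$
(2S+1)A=(S+1)(n-2s)+F(F+1)-(S-s)(S-s+1). \tag{S5}
$$

- For $s\le S$ we have $F\ge S-s$. The right side vanishes exactly when $n=2s$ and $F=S-s$. Otherwise it is at least 2.
- For $s>S$ we have $F\ge s-S$. The right side is then at least $2(s-S)\ge1$.

The Pauli principle allows $s=n/2$ only for $n\le K$. This gives the stated dark states and $g=1/(2S+1)$.

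The level term commutes with $A$. The annihilators $f_{\sigma j}$ commute with the jumps and so preserve the dark space. Hence $v\le\|\sum f_{\sigma j}^\dagger\Psi_{\sigma j}\|$. This operator is at most $v_0$ times the raising operator of a pseudospin of length at most $K$. Therefore $v^2\le K(K+1)v_0^2$.

**Projected Hamiltonian.** For $S=\frac12$, the dark states are $|\sigma\rangle$ and
$$
|j\rangle=2^{-1/2}\big(f_{\uparrow j}^\dagger b_\downarrow^\dagger-f_{\downarrow j}^\dagger b_\uparrow^\dagger\big)|0\rangle .
$$
Thus $Pf_{\sigma j}^\dagger P=\sigma|j\rangle\langle\bar\sigma|/\sqrt2$, which is Eq. (8). For general $S$, eliminating the $n=1$ states at second order gives $-\varepsilon^{-1}\sum_j\Psi_j^\dagger\Pi^-\Psi_j$. Its spin-dependent part is Eq. (9).

**Product form of the jumps.** The dissipator depends only on the two-particle operator $\Pi^+$. The resolution of the identity by spin coherent states writes $\Pi^+$ as a positive average of projectors on $|S,\hat{\mathbf n}\rangle\otimes|\frac12,\hat{\mathbf n}\rangle$. By Carathéodory's theorem, finitely many directions $\hat{\mathbf n}$ suffice.

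The jumps can therefore be taken proportional to $b_{\hat{\mathbf n}}f_{\hat{\mathbf n}j}$, where both atoms are polarized along $\hat{\mathbf n}$. Section S3 then applies, which completes Result 2.

## S5. Replacement of the lost atom

Let $\Phi_\tau$ be the evolution over a time $\tau$, including the pump. Define $\Theta=\Phi_\tau^\dagger(1-P)\ge0$.

**Leaving $P$.** Apply Sec. S1 to the sector $n_b+n_r=3$, counting the gain among the jumps. States with $n_b=2$ have $A\ge1$. States with $n_b=1$ have both $r$ modes filled, and the added $f$–$f$ loss does not change their dark space. Hence $g=\frac12$ and $v=O(v_0+R)$.

The pump hopping has no matrix elements within $P$, so $PHP$ is still Eq. (8). Equation (S2) gives
$$
P\Theta P\le\kappa\tau . \tag{S6}
$$

**Returning to $P$.** First switch off the tunneling to the leads. The level term generates a symmetry of the evolution and of $P$, so it can be dropped. What remains is a finite system that depends only on $R\tau$ and $\gamma/R$.

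We use the strong-damping theorem [6,8]. For finite-dimensional Lindbladians $\mathcal D$ and $\mathcal C$, where $\mathcal D$ has no nonzero purely imaginary eigenvalue,
$$
\lim_{\gamma\to\infty}e^{\tau(\gamma\mathcal D+\mathcal C)}=e^{\tau\mathcal{PCP}}\mathcal P\quad(\tau>0),\qquad\mathcal P=\lim_{s\to\infty}e^{s\mathcal D}.
$$
Here $\mathcal D$ is the pair loss. It is triangular in particle number, with diagonal blocks $-\frac12\{A,\cdot\}$, so its spectrum is real.

In the limit, the dot is confined to the dark space $P_d$ of the pair losses, where $n_b\le1$ and $n\le1$. It evolves under the projected hopping and the gain. The number $n_b+n_r\le3$ is conserved by the hopping and raised by each gain event.

Suppose that a sector with $n_b+n_r<3$ contained a state that escapes the gain forever. The hopping would then have an invariant subspace with $n_r=2$ and $n_b=0$. But it maps any such vector $\chi$ to a vector with $n_r=1$, of squared norm
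$$
R^2\sum_\sigma\|P_d\,b_\sigma^\dagger\chi\|^2\ge\tfrac12R^2\|\chi\|^2 .
$$
No such subspace exists, so every state is absorbed into $P$.

By finite dimensionality, there is a constant $\tau_0$ such that $\|\Theta\|\le\frac18$ when $R\tau=\tau_0$ and $\gamma/R$ exceeds a constant. Restoring the tunneling $H_{\rm tun}$ changes $\Theta$ by at most $2\tau\|H_{\rm tun}\|$, by Duhamel's formula. Choose $R=c_1v_0\ge16\tau_0\|H_{\rm tun}\|$. Then
$$
\|\Theta\|\le\tfrac14 . \tag{S7}
$$

**Iteration.** Let $\beta(t)={\rm Tr}\,(1-P)\rho(t)$. In the Hilbert–Schmidt norm, $\sqrt{\beta(t+\tau)}=\|\Theta^{1/2}\rho(t)^{1/2}\|_2$. Insert $1=P+(1-P)$ between the two factors and use Eqs. (S6) and (S7):
$$
\sqrt{\beta(t+\tau)}\le\sqrt{\kappa\tau}+\tfrac12\sqrt{\beta(t)} .
$$
Since $\beta(t)\le\kappa\tau$ for $t\le\tau$, induction gives $\beta(t)\le4\kappa\tau$ for all $t$. With $\kappa=O(v_0^2/\gamma)$ and $\tau=O(1/v_0)$, this is Eq. (10).

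## S6. Lower bound on the loss

Purify the initial state if it is mixed. Let $\psi(t)$ be its no-jump evolution, and let $\phi(t)$ be its evolution at $\gamma=0$, which remains Gaussian. For on-site losses $A^2\le N_LA$. Also $p=\gamma\int_0^t\langle\psi|A|\psi\rangle\,ds$. Duhamel's formula and the Cauchy–Schwarz inequality give
$$
\|\psi-\phi\|\le\frac\gamma2\int_0^t\|A\psi\|\,ds\le\tfrac12\sqrt{N_L\gamma t\,p}.
$$

Reduced states of Gaussian states are Gaussian, and the partial trace does not increase $D$. Equation (S1) therefore implies
$$
2\delta\le\sqrt{N_L\gamma t\,p}+p .
$$
At least one of the two terms is at least $\delta$, which is Eq. (11).

To bound $\delta$ from below, suppose that four lead operators of unit norm violate Wick's theorem by an amount $w$. A change of the state by trace distance $\delta$ alters the four-point function by at most $2\delta$. It alters each of the three Wick products by at most $4\delta$. Hence $\delta\ge|w|/14$.

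As an example, start Eq. (8) with $K=2$ from $|\uparrow\rangle$ and zero-temperature Fermi seas. Let $h_j$ be the normalized part of $\Psi_{\downarrow j}$ that lies below the Fermi energy, and let $\nu=\langle\Psi_{\downarrow j}^\dagger\Psi_{\downarrow j}\rangle$. At short times
$$
\langle h_jh_j^\dagger\rangle=\nu t^2/2+O(t^3).
$$
Making a hole in both leads takes three tunneling events, so $\langle h_1h_1^\dagger h_2h_2^\dagger\rangle=O(t^6)$. Contractions between the two channels vanish, because each channel conserves its charge. Thus
$$
w=-\nu^2t^4/4+O(t^5),
$$
with a remainder controlled by $v_0$, $W$ and $\varepsilon$ alone. At a fixed small $t$, the target has $\delta>0$ uniformly in the lead size. Any scheme that reproduces its lead state to within $\delta/2$ must obey Eq. (11) with $\delta/2$ in place of $\delta$.
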